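\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title[Homology classes which lift to $\mathrm{Out}(F_n)$]{The homology classes of $\mathrm{GL}_n(\mathbb{Z})$ which lift to $\mathrm{Out}(F_n)$, Eisenstein series and modular forms}
\author{Claude}
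\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\geq 6$ be even. We determine the image of the rational homology of $\Out(F_n)$ in that of $\GL_n(\ZZ)$ in every degree below the virtual cohomological dimension of $\Out(F_n)$: a class of positive degree lifts if and only if it dies under stabilisation. We obtain an exact formula for the dimension of the image in terms of cusp forms on $\GL_2$ and $\GL_4$. The proof combines a comparison theorem for the twisted homology of $\Out(F_4)$ and $\GL_4(\ZZ)$ with a computation of Eisenstein cohomology.
\end{abstract}

\maketitle

\section{Introduction}
Let $F_n$ be the free group of rank $n$, and let
\[ p:\Out(F_n)\longrightarrow \GL_n(\ZZ) \]
be the map given by the action on its abelianisation. Homology has rational coefficients unless others are indicated. We study the problem of finding the image of
\begin{equation}\label{pstar}
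p_*: H_q(\Out(F_n))\longrightarrow H_q(\GL_n(\ZZ))\ .
\end{equation}
The source vanishes for $q>2n-3$ \cite{CV}. There is one well-known obstruction to lifting a class. The stable cohomology of $\GL_n(\ZZ)$ is generated by the Borel classes \cite{Borel}, and these pull back to zero on $\Out(F_n)$ by a theorem of Igusa \cite{Igusa} (see also \cite{Galatius}). We show that for even $n$ there is no other obstruction below the top degree.

Let $s_k$ be the dimension of the space of cusp forms of weight $k$ for $\SL_2(\ZZ)$. Let $c_n$ be the number of cuspidal automorphic representations of $\mathrm{PGL}_4$ over $\QQ$ of level one with infinitesimal character $\{\pm\frac{n-1}{2},\pm\frac{n-3}{2}\}$. Set
\[ r_n=1+s_n+s_ns_{n-2}+c_n\ . \]

\begin{thm}\label{thm:main}
Let $n\geq 6$ be even and let $0<q\leq 2n-4$.

(i) A class in $H_q(\GL_n(\ZZ))$ lies in the image of \eqref{pstar} if and only if it maps to zero in $H_q(\GL_\infty(\ZZ))$.

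(ii) The map \eqref{pstar} is zero for $q<2n-4$, and has rank exactly $r_n$ for $q=2n-4$.
\end{thm}

We do not determine the image in the top degree $2n-3$, and we do not treat odd $n$.

\subsection{Discussion and examples}
The first case of the problem was raised by Bridson and Vogtmann \cite{BV}, who asked whether the second Morita class has non-zero image in $H_8(\GL_6(\ZZ))\cong\QQ$. By \cite{CHKV}, the Morita class in $H_{2n-4}(\Out(F_n))$ is, up to a scalar, the fundamental class of the abelian group of automorphisms
\begin{equation}\label{torus}
x_1\mapsto x_1\ ,\quad x_2\mapsto x_2\ ,\quad x_i\mapsto x_1^{a_i}x_ix_2^{b_i}\quad (3\leq i\leq n)\ .
\end{equation}
It accounts for the summand $1$ in $r_n$. Morita, Sakasai and Suzuki \cite{MSS} proposed to detect it through the vanishing of a Borel class on $\GL_n(\ZZ)$, and the same vanishing appears in Section \ref{sect:Eis}. The Morita classes and their twisted analogues are the subject of recent work (see \cite{GVW} and the references there), and we claim no novelty for this summand. Our aim is to identify the whole image.

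By the classification of Chenevier and Lannes \cite[Theorem F]{CL}, one has $c_n=0$ for $n\leq22$. This gives the following ranks.
\[
\begin{array}{c|ccccccccc}
n&6&8&10&12&14&16&18&20&22\\ \hline
r_n&1&1&1&2&1&2&3&3&3
\end{array}
\]

\begin{remark}
The self-dual representations counted by $c_n$ correspond to the Siegel eigenforms in $S_{n-4,3}(\mathrm{Sp}_4(\ZZ))$ \cite{CR}. The dimension of this space is known \cite{Petersen}. It is first non-zero for $n=40$ and grows like $n^3$. This interpretation is not used in the proofs.
\end{remark}

\subsection{Twisted homology in rank four}
For a homomorphism $\wt G\to G$ and a $\QQ[G]$-module $M$, let $H_j(G,\wt G;M)$ denote the homology of the mapping cone. Let $V_m$ be the irreducible representation of $\GL_4$ with highest weight $(m,m,0,0)$.

\begin{thm}\label{thm:four}
Let $m\geq8$ be even. Then $H_j(\GL_4(\ZZ),\Out(F_4);V_m)=0$ for $j\leq4$. In particular, $H_4(\Out(F_4);V_m)\to H_4(\GL_4(\ZZ);V_m)$ is surjective.
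\end{thm}

The closest earlier result is due to Conant \cite{Conant}, who compared the top-degree cohomology of $\Out(F_3)$ and $\GL_3(\ZZ)$. We use his theorem in Section \ref{sect:three}.

\subsection{The first unstable cohomology of $\GL_n(\ZZ)$}
Let $\mathcal B^q\subset H^q(\GL_n(\ZZ);\CC)$ be the image of the stable cohomology. Write $N_{a,b,\ldots}$ for the group of block upper unitriangular matrices with blocks of sizes $a,b,\ldots$, and put
\[ Q=N_{4,n-4}(\ZZ)\rtimes\GL_4(\ZZ)\ \subset\ \GL_n(\ZZ)\ . \]

\begin{thm}\label{thm:GL}
Let $n\geq6$ be even.

(i) Some class in $H^{2n-4}(\GL_n(\ZZ);\CC)$ restricts non-trivially to $N_{2,n-2}(\ZZ)$. If $n\geq12$, the restriction map to $H^{2n-4}(Q;\CC)$ has rank at least $r_n$.

(ii) The space $H^q(\GL_n(\ZZ);\CC)/\mathcal B^q$ is zero for $q<2n-4$, and has dimension at most $r_n$ for $q=2n-4$.
\end{thm}

\subsection{Strategy of proof and contents}
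Section \ref{sect:deduce} deduces Theorem \ref{thm:main} from Theorems \ref{thm:four} and \ref{thm:GL}. These are then proved in four steps.
\begin{enumerate}
\item In Section \ref{sect:frames} we compare Hatcher's complex of sphere systems with the complex of partial frames. This reduces the relative homology in rank $r$, in degrees up to $r$, to that of stabilisers.
\item In Section \ref{sect:three} we prove two vanishing statements in rank three. They dispose of the stabilisers in rank four in Section \ref{sect:four}.
\item In Section \ref{sect:Eis} we construct $r_n$ classes from Eisenstein series. Some of these series fail to be closed because of a pole, and we cancel the defect using the involution $g\mapsto (g^T)^{-1}$.
\item In Section \ref{sect:upper} we use Franke's filtration to show that there are no further classes.
\end{enumerate}

\section{Deduction of the main theorem}\label{sect:deduce}

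\subsection{From rank four to rank $n$}
\begin{lem}\label{lem:Q}
Let $n\geq12$ be even and $\alpha\in H^{2n-4}(\GL_n(\ZZ);\CC)$. If $\alpha|_Q\neq0$ then $p^*\alpha\neq0$.
\end{lem}
\begin{proof}
Put $m=n-4$ and $U=N_{4,m}(\ZZ)=\Hom(\ZZ^m,\ZZ^4)$. The spectral sequence
\[ E_2^{a,b}=H^a(\GL_4(\ZZ);\Lambda^bU^*_{\CC})\ \Longrightarrow\ H^{a+b}(Q;\CC) \]
degenerates, because doubling $U$ acts on row $b$ by $2^b$. The group $\SL_m(\ZZ)$ normalises $Q$ and fixes $\alpha|_Q$. It has invariants in $\Lambda^bU_{\CC}^*$ only if $m$ divides $b$. Since $a\leq6$, $a+b=2m+4$ and $m\geq 8$, the leading term $\bar\alpha\neq0$ of $\alpha|_Q$ has $(a,b)=(4,2m)$. By Cauchy's formula the invariants in $\Lambda^{2m}U^*_{\CC}$ form a copy of $V_m^*$. It lies in the weight space $(\Lambda^2\CC^{4*})^{\otimes m}$.

Write $F_n=F_4*\langle z_1,\ldots,z_m\rangle$. The outer automorphisms which preserve $F_4$ and send each $z_i$ to $u_i^{-1}z_iv_i$, with $u_i,v_i\in F_4$, form an extension
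\[ 1\longrightarrow (F_4\times F_4)^m\longrightarrow\wt Q\longrightarrow\Out(F_4)\longrightarrow1 \]
which maps onto $Q$. The fibre has cohomological dimension $2m$, so row $2m$ of its spectral sequence receives no differentials. The map $H^2(\ZZ^4)\to H^2(F_4\times F_4)$ is injective. Hence $V_m^*$ is a direct summand of $H^{2m}((F_4\times F_4)^m;\CC)$, and $\bar\alpha$ has non-zero image in $E_2^{4,2m}(\wt Q)$ by Theorem \ref{thm:four}. Thus $\alpha$ is non-zero on $\wt Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The rank of $p^*$ in degree $2n-4$ is at least $r_n$. For $n\geq12$ this follows from Theorem \ref{thm:GL} (i) and Lemma \ref{lem:Q}. For $n\leq10$ we have $r_n=1$, and it follows because $p$ maps the group \eqref{torus} isomorphically onto $N_{2,n-2}(\ZZ)$.

By Igusa's theorem, $p^*$ factors through $H^q(\GL_n(\ZZ);\CC)/\mathcal B^q$ for $q>0$. Theorem \ref{thm:GL} (ii) now shows that $p^*$ has the stated rank and has kernel exactly $\mathcal B^q$, for $0<q\leq 2n-4$. Dualising gives the theorem. \qed

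\section{Sphere systems and partial frames}\label{sect:frames}

\subsection{Basic set-up and notations}
If $\wt G\to G$ is surjective with kernel $K$, there is a spectral sequence
\begin{equation}\label{relss}
H_a(G;H_b(K)\otimes M)\ \Longrightarrow\ H_{a+b+1}(G,\wt G;M)\qquad(b\geq1)\ .
\end{equation}
Suppose that $G\subset\GL_r(\ZZ)$ contains $-1$. We call a $G$-module \emph{even} or \emph{odd} if $-1$ acts on it by $+1$ or $-1$ respectively. The homology of $G$ with odd coefficients vanishes, since $-1$ is central.

Let $Y_r$ be the complex of isotopy classes of sphere systems in $\#^r(S^1\times S^2)$ with connected complement. Let $B_r$ be the complex of partial frames in $H^1(F_r;\ZZ)$. Its simplices are the sets $\{\pm v_1,\ldots,\pm v_k\}$ for which $v_1,\ldots,v_k$ extends to a basis. Both complexes have dimension $r-1$ and are $(r-2)$-connected \cite{Hatcher,HV,CP}. Taking the class of each sphere gives a $p$-equivariant map $Y_r\to B_r$.

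The groups $\Out(F_r)$ and $\GL_r(\ZZ)$ act transitively on the simplices with $k$ vertices. Put $d=r-k$. The stabiliser $\wt G_k$ in $\Out(F_r)$ consists of the classes of automorphisms which preserve $F_d$ and satisfy
\[ z_i\mapsto u_i^{-1}z_{\sigma(i)}^{\pm1}v_i\ ,\qquad u_i,v_i\in F_d\ ,\quad 1\leq i\leq k\ , \]
for some permutation $\sigma$ \cite{HV}. It maps onto the stabiliser
\[ G_k=\Hom(\ZZ^k,\ZZ^d)\rtimes\big(\GL_d(\ZZ)\times(\{\pm1\}\wr\Sigma_k)\big)\ . \]
These groups act on the orientation of the simplex through $\sgn(\sigma)$, which is an even character.

\subsection{Reduction to stabilisers}
\begin{lem}\label{lem:onto}
For $r\geq2$ the map $\wt H_{r-1}(Y_r)\to\wt H_{r-1}(B_r)$ is surjective.
\end{lem}
\begin{proof}
Let $\tau$ be a partial frame with $r-s$ elements, where $s\geq1$, and let $B^\tau$ be its link. A \emph{core} is a set of vertices of $B^\tau$ of the form $\{\pm u,\pm v,\pm(u+v)\}$, or of the form $\{\pm v,\pm(v+e)\}$ with $\pm e\in\tau$. Enlarge $B^\tau$ by all sets which contain a core and become simplices of $B^\tau$ when one vertex of the core is deleted. Church and Putman proved that the enlarged complex is $(s-1)$-connected \cite[Theorem C$'$]{CP}.

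Each new simplex contains a unique core $C$. It follows that $\wt H_{s-1}(B^\tau)$ is spanned by joins $\partial C*\zeta$, where $\zeta$ is a top-dimensional cycle of $B^{\tau\cup C'}$ and $C'$ is $C$ with one vertex deleted. By induction, $\wt H_{r-1}(B_r)$ is spanned by spheres $\partial C_1*\cdots*\partial C_t$, where $C_i$ is a core relative to $C_1'\cup\cdots\cup C_{i-1}'$.

We build a connected graph whose edges, viewed as cohomology classes, are the vectors in $C_1\cup\cdots\cup C_t$. If $C_i$ is a triple, attach a theta graph at a vertex. If $C_i=\{\pm v,\pm(v+e)\}$, subdivide the edge $e$ and double one of its halves. The two parallel edges have classes $v+e$ and $-v$.

Since $p$ is surjective, the resulting identification of cohomology groups is induced by a marking of the graph. A set of edges with independent classes does not disconnect the graph. The sphere system dual to the marked graph therefore supports a lift of $\partial C_1*\cdots*\partial C_t$ to $Y_r$.
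\end{proof}

\begin{prop}\label{prop:reduce}
Let $M$ be a $\QQ[\GL_r(\ZZ)]$-module. Suppose that $H_i(G_k,\wt G_k;M\otimes\sgn)=0$ for all $1\leq k\leq r$ and $i\leq r+1-k$. Then $H_j(\GL_r(\ZZ),\Out(F_r);M)=0$ for $j\leq r$.
\end{prop}
\begin{proof}
Let $\mathsf C$ be the cone of the map from the equivariant chains of $Y_r$ to those of $B_r$, with coefficients in $M$. Filtering by skeleta, the hypothesis gives $H_j(\mathsf C)=0$ for $j\leq r$.

Let $\mathsf D$ be the cone of the map
\[ C_*(\Out(F_r);\wt H_{r-1}(Y_r)\otimes M)\longrightarrow C_*(\GL_r(\ZZ);\wt H_{r-1}(B_r)\otimes M)\ . \]
Since the reduced homology of $Y_r$ and $B_r$ is concentrated in degree $r-1$, there is an exact sequence
\[ H_j(\mathsf C)\longrightarrow H_j(\GL_r(\ZZ),\Out(F_r);M)\longrightarrow H_{j-r}(\mathsf D)\ . \]
The last group vanishes for $j<r$, and for $j=r$ by Lemma \ref{lem:onto}.
\end{proof}

\subsection{The kernels}
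Let $K_d\subset F_d\times F_d$ be the group of pairs $(u,v)$ with the same image in $\ZZ^d$. It acts on $F_d*\langle z\rangle$ by $z\mapsto u^{-1}zv$. Let $\varepsilon$ be the character of $G_1$ given by the sign of $z$. For $d=2$ we write
\[ F_2=\langle x,y\rangle\ ,\qquad c=xyx^{-1}y^{-1}\ ,\qquad T=\langle c\rangle\times\langle c\rangle\subset K_2\ . \]

\begin{lem}\label{lem:kernels}
(i) The kernel of $\wt G_k\to G_k$ is trivial if $d=0$, and is $K_2^k$ if $d=2$. If $d=1$ it is $\ZZ^{k-1}$, which is an odd module, and inverting the generator of $F_1$ acts on it by $-1$.

(ii) For $k=1$ and $d\geq2$ one has $H_1(K_d)\cong\varepsilon\otimes\Lambda^2\QQ^{d+1}$. This module is odd, and is an extension of $\QQ^d$ by $\varepsilon\otimes\Lambda^2\QQ^d$.

(iii) For $k=1$, the $G_1$-module $H_2(K_2)$ is induced from the character $\varepsilon$ of $\GL_2(\ZZ)\times\{\pm1\}$, spanned by $[T]$. In particular it is odd.
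\end{lem}
\begin{proof}
(i). For $d=1$ the kernel consists of the conjugations of the $z_i$ by elements of $F_1$, modulo inner automorphisms. For $d=2$, use $\Out(F_2)=\GL_2(\ZZ)$.

(ii). We have $K_d=F_d'\rtimes F_d$, where $F_d'$ is the commutator subgroup and $F_d$ is diagonal. Hence $H_1(K_d)=\Lambda^2\QQ^d\oplus\QQ^d$ as a vector space. The Johnson homomorphism sends $(u,v)$ to the class of $z^{-1}u^{-1}zv$ in $\Lambda^2\QQ^{d+1}$. It is bijective, and is equivariant after twisting by $\varepsilon$.

(iii). Let $R=\QQ[\ZZ^2]$. Then $H_1(F_2')$ is the free $R$-module on $[c]$. Since $F_2'$ and $F_2$ are free groups,
\[ H_2(K_2)=H_1(F_2;H_1(F_2'))=H_1(F_2')\otimes_RH_1(F_2')=R\cdot[T]\ . \]
Every element of $\GL_2(\ZZ)$ has a lift which sends $c$ to $c^{\pm1}$, and this lift fixes $[T]$. Inverting $z$ exchanges the two factors of $T$.
\end{proof}

\section{Vanishing in rank three}\label{sect:three}
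Write $W=\QQ^3$, with basis $x,y,z$.

\subsection{Even coefficients and low degrees}
\begin{lem}\label{lem:three}
Let $M$ be an irreducible algebraic representation of $\GL_3$.

(i) If $M$ is even, then $H_j(\GL_3(\ZZ),\Out(F_3);M)=0$ for $j\leq4$.

(ii) If $\dim M>9$, then $H_j(\Out(F_3);M)=0$ for $j\leq1$.
\end{lem}
\begin{proof}
(i). By Lemma \ref{lem:kernels}, all the coefficient modules in \eqref{relss} for $\wt G_k\to G_k$ are odd. Proposition \ref{prop:reduce} gives the result for $j\leq3$. In particular $H_3(\Out(F_3);M)\to H_3(\GL_3(\ZZ);M)$ is surjective. Conant proved that these two spaces have the same dimension for even irreducible $M$ \cite[\S6]{Conant}. Since $H_4(\GL_3(\ZZ);M)=0$, the case $j=4$ follows.

(ii). One has $H_1(\GL_3(\ZZ);M)=0$ by \cite[\S16]{BMS}. The kernel of $p$ is generated by the nine Magnus generators. Its first homology therefore has no quotient isomorphic to $M^*$, and the five-term exact sequence applies.
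\end{proof}

\subsection{A second homology group}
\begin{prop}\label{prop:H2}
Let $m\geq8$ be even and $M=W\otimes S^mW$. Then $H_2(\Out(F_3);M)=0$.
\end{prop}

We use two standard facts. Let $U=\Hom(\ZZ,\ZZ^2)\subset G_1$, and let $W_\lambda$ and $\Pi_{a,b}$ denote irreducible representations of $\GL_3$ and $\GL_2$. Kostant's theorem gives
\begin{equation}\label{kostant}
H_i(U;W_\lambda)=\varepsilon^{\lambda_1}\Pi_{\lambda_2,\lambda_3}\ ,\quad \varepsilon^{\lambda_2-1}\Pi_{\lambda_1+1,\lambda_3}\ ,\quad \varepsilon^{\lambda_3}\Pi_{\lambda_1+1,\lambda_2+1}\qquad(i=0,1,2)\ .
\end{equation}
Next, $\GL_2(\ZZ)$ is an amalgam of dihedral groups of orders $8$ and $12$ along one of order $4$. Its homology vanishes above degree $1$, and counting invariants of these three groups gives
\begin{equation}\label{GL2}
H_1(\GL_2(\ZZ);\Pi_{a,b})=0\qquad\text{for }(a,b)=(0,0),\ (1,1),\ (2,0)\ .
\end{equation}

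\begin{lem}\label{lem:span}
The group $H_2(\wt G_1;M)$ is spanned by $[T]\otimes z^{m+1}$, and maps onto $H_2(\Out(F_3);M)$.
\end{lem}
\begin{proof}
The module $M$ is odd, so $H_*(G_k;M\otimes\sgn)=0$. Since $Y_3$ is simply connected, its second equivariant homology maps onto $H_2(\Out(F_3);M)$. Triangles contribute $H_0(G_3;M\otimes\sgn)=0$. Edges contribute a quotient of $H_0(G_2;H_1(\ZZ)\otimes M\otimes\sgn)$. The constituents of $M$ have $\lambda_3=0$, so $x\mapsto-x$ acts trivially on the coinvariants of $M$ under $\Hom(\ZZ^2,\ZZ x)$. It acts by $-1$ on $H_1(\ZZ)$, and so this contribution vanishes too. This proves surjectivity.

The group $H_2(\wt G_1;M)$ is built from subquotients of
\[ H_1(G_1;\varepsilon\otimes\Lambda^2W\otimes M)\qquad\text{and}\qquad H_0(G_1;H_2(K_2)\otimes M)\ . \]
A constituent $W_\lambda$ of $\Lambda^2W\otimes M$ has $|\lambda|=m+3$ and $\lambda_1\geq m$. By \eqref{kostant}, $H_1(U;W_\lambda)$ has no $\GL_2(\ZZ)$-coinvariants. The term $\varepsilon\otimes H_0(U;W_\lambda)$ can contribute only if $\lambda_1$ is odd. In that case $\lambda_2+\lambda_3\in\{0,2\}$ and \eqref{GL2} applies. Thus the first group vanishes.

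The $\GL_2(\ZZ)$-invariants of $M$ are spanned by $z^{m+1}$. By Lemma \ref{lem:kernels} (iii), the second group is spanned by $[T]\otimes z^{m+1}$.
\end{proof}

Put $l=m+1$. Let $A\cong\ZZ^3$ be the group of outer automorphisms
\[ x\mapsto x\ ,\qquad y\mapsto x^ayx^b\ ,\qquad z\mapsto x^{a'}zx^{b'}\ . \]

\begin{lem}\label{lem:A}
The map $H_2(A;S^lW)\to H_2(\Out(F_3);S^lW)$ is zero.
\end{lem}
\begin{proof}
We first show that $[T]\otimes z^3$ is non-zero in $H_2(\wt G_1;S^3W)$. It is non-zero in $H_0(G_1;H_2(K_2)\otimes S^3W)$. The differentials which could kill it start from $H_3(G_1;S^3W)=0$ and from $H_2(G_1;\varepsilon\otimes W_\lambda)$, where $\lambda=(4,1,0)$ or $(3,1,1)$. In both cases $\{\pm1\}$ acts non-trivially on $\varepsilon\otimes H_1(U;W_\lambda)$, and $H_2(U;W_\lambda)$ has no $\GL_2(\ZZ)$-coinvariants. So these groups vanish.

The map $\partial_z^{l-3}:S^lW\to S^3W$ is $G_1$-equivariant, as $l-3$ is even. Since $S^lW$ is a direct summand of $M$, Lemma \ref{lem:span} shows that this map is injective on $H_2(\wt G_1;-)$. Its kernel is the submodule $M_z$ of polynomials of degree at most $l-4$ in $z$. Hence $H_2(\wt G_1;M_z)\to H_2(\wt G_1;S^lW)$ is zero. As $A\subset\wt G_1$, the group $H_2(A;M_z)$ maps to zero in $H_2(\Out(F_3);S^lW)$. The same holds with $y$ in place of $z$.

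The group $A$ acts unipotently, and $A\otimes\QQ$ has a basis $\kappa,Y,Z$ whose logarithms act by $0$, $x\partial_y$, $x\partial_z$. Its homology is computed by the Koszul complex, which is bigraded. A homogeneous $2$-cycle is a combination of
\[ \kappa\wedge Y\otimes y^{i+1}z^j\ ,\qquad \kappa\wedge Z\otimes y^iz^{j+1}\ ,\qquad Y\wedge Z\otimes y^{i+1}z^{j+1}\ , \]
where powers of $x$ are omitted and $i+j\leq l-1$. We have $\min(i,j)+1\leq\frac{l+1}{2}\leq l-4$, because $l\geq9$. The cycle therefore has coefficients in $M_y$ or in $M_z$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:H2}}
By Lemmas \ref{lem:span} and \ref{lem:A}, it suffices to write $[T]\otimes z^l$ as a sum of classes coming from conjugates of $A$. For commuting elements $g,h$ which fix the vector $z\in W$, let $\{g,h\}$ be their abelian cycle with coefficient $z^l$. It is additive in $g$.

Let $\lambda_w$ and $\rho_w$ be the automorphisms $z\mapsto wz$ and $z\mapsto zw$, and let $t$ be $y\mapsto yx$. The stabiliser of $c$ in $\Aut(F_2)$ is the braid group on three strands. Its abelianisation is generated by $t$, and conjugation by $c$ has class $\pm12$. This braid group commutes with $\lambda_c$. In $\Out(F_3)$, the group $T$ is generated by $\lambda_c$ and the conjugation of $F_2$ by $c$. Hence
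\[ [T]\otimes z^l=\pm12\,\{\lambda_c,t\}\ . \]

Put $x'=yxy^{-1}$, so that $c=xx'^{-1}$ and $t$ fixes $x$ and $x'$. Then
\[ \{\lambda_c,t\}=\{\lambda_{x'}^{-1}\rho_x,t\}+\{\rho_x^{-1}\lambda_x,t\}\ . \]
The second term comes from $A$. In the basis $x,y,z'=y^{-1}z$, the automorphisms $\lambda_{x'}$, $\rho_x$, $t$ send $z'$ to $xz'$, $z'x$, $x^{-1}z'$. So the first term comes from a conjugate of $A$. \qed

\section{Rank four: proof of Theorem \ref{thm:four}}\label{sect:four}
We check the hypothesis of Proposition \ref{prop:reduce} for the even module $V=V_m$. The case $k=4$ is trivial. For $k=3$ we need $i\leq2$. The only coefficient module in \eqref{relss} is then $H_1(\ZZ^2)\otimes V\otimes\sgn$, which is odd.

\subsection{The case $k=2$}
We need $i\leq3$. The kernel is $K_2\times K_2$. By Lemma \ref{lem:kernels}, the only relevant term of \eqref{relss} whose coefficients are not odd is
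\[ H_0(G_2;H_1(K_2)\otimes H_1(K_2)\otimes V\otimes\sgn)\ . \]
The coinvariants of $V$ under $\Hom(\ZZ^2,\ZZ^2)$ form the line spanned by $(z_1\wedge z_2)^m$. As $m$ is even, $\GL_2(\ZZ)\times\{\pm1\}^2$ acts trivially on this line.

Filter both factors $H_1(K_2)$ as in Lemma \ref{lem:kernels} (ii). One graded piece is $\QQ^2\otimes\QQ^2$, which has no $\GL_2(\ZZ)$-coinvariants. On each of the other three, $\{\pm1\}^2$ acts by a non-trivial character. So the term vanishes.

\subsection{The case $k=1$}
We need $i\leq4$. Let $U=\Hom(\ZZ,\ZZ^3)$ and factor the map as
\[ \wt G_1\longrightarrow G'=U\rtimes(\Out(F_3)\times\{\pm1\})\longrightarrow G_1\ . \]
A superscript $+$ denotes invariants under $\{\pm1\}$. The $\GL_3$-modules $H_b(U;V)^+$ are even. Lemma \ref{lem:three} (i) therefore gives $H_i(G_1,G';V)=0$ for $i\leq4$.

For the first map there is a spectral sequence
\[ H_a(\Out(F_3);M_b^+)\ \Longrightarrow\ H_{a+b}(G',\wt G_1;V)\ ,\qquad M_b=H_b(U,F_3\times F_3;V)\ . \]
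We have $M_b=0$ unless $b\in\{2,3\}$.

By \eqref{relss}, $M_2=H_0(U;H_1(K_3)\otimes V)$. Since $H_0(U;V)=\varepsilon^m\otimes S^mW$, Lemma \ref{lem:kernels} (ii) gives $M_2^+=W\otimes S^mW$. Its homology vanishes for $a\leq2$ by Lemma \ref{lem:three} (ii) and Proposition \ref{prop:H2}.

The composition factors of $M_3$ occur in $\Lambda^3W\otimes V$ or in $W\otimes W\otimes V$. The restriction of $V$ to $\GL_3$ is the sum of the $W_{(m,j,0)}$ for $0\leq j\leq m$. These factors therefore have $\lambda_1-\lambda_3\geq m-2\geq6$, and so have dimension greater than $9$. By Lemma \ref{lem:three} (ii), the homology of $M_3^+$ vanishes for $a\leq1$. This completes the proof. \qed

\section{Eisenstein classes in degree $2n-4$}\label{sect:Eis}
From now on $n\geq6$ is even and coefficients are complex. Let $\Gamma=\GL_n(\ZZ)$, and let $X_n=\GL_n(\RR)/\RR_{>0}\mathrm O(n)$.

\subsection{Franke's filtration}
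Let $\cA$ be the space of automorphic forms on $\RR_{>0}\Gamma\backslash\GL_n(\RR)$ whose generalised infinitesimal character is
\[ \rho=\{\tfrac{n-1}2,\tfrac{n-3}2,\ldots,-\tfrac{n-1}2\}\ . \]
We write $H^*(\cA)$ for its $(\mathfrak{sl}_n,\mathrm O(n))$-cohomology, and likewise for other modules.

By \cite{MW1}, the discrete automorphic representations of $\GL_{ad}$ are the Speh representations $\pi[d]$, where $\pi$ is cuspidal on $\GL_a$. All our representations have level one and are trivial on $\RR_{>0}$. For $a=1$ we obtain the trivial representation $\mathbf1_d$. Its infinitesimal character is a \emph{segment} of $d$ consecutive numbers.

\begin{defn}
A \emph{datum} $\delta$ is a set of blocks $\sigma_i|\det|^{t_i}$, with $\sigma_i$ discrete on $\GL_{n_i}$, whose infinitesimal characters $S_i$ partition $\rho$. Thus $t_i$ is the mean of $S_i$. We order the blocks so that $t_1\geq t_2\geq\cdots$, and set
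\[ \ell(\delta)=\#\{(x,y): x\in S_i,\ y\in S_j,\ i<j,\ x>y\}\ . \]
\end{defn}

We use Theorems 14, 18 and 19 of \cite{Franke} in the following form. No quotient by a Weyl group appears, because the sets $S_i$ are disjoint.
\begin{enumerate}
\item[(F1)] $H^*(\Gamma)=H^*(\cA)$.
\item[(F2)] There is a finite filtration of $\cA$ with associated graded $\bigoplus_\delta I_\delta$, where $I_\delta$ is induced from the blocks of $\delta$ tensored with the polynomials in the parameters $t_i$, taken modulo a common shift. The first step $\cA^0$ is the direct sum of the $I_\delta$ with all $t_i=0$. It is embedded through values and derivatives of Eisenstein series.
\item[(F3)] $H^{*+\ell(\delta)}(I_\delta)=\bigotimes_iH^*(\mathfrak{sl}_{n_i},\mathrm O(n_i);\sigma_{i,\infty}\otimes F_i)$, where $\bigotimes_iF_i$ is the Kostant representation determined by the sets $S_i$.
\end{enumerate}
The same statements hold with algebraic coefficients.

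\subsection{Constant terms}
We use the standard construction of Eisenstein differential forms \cite{Schwermer}. Let $P=MAN$ be a standard parabolic subgroup. Let $\varphi$ be a closed $N$-invariant form on $X_n$, given by a cocycle of automorphic forms on $M$ with values in a Kostant representation. If $h$ is a linear function of $\log A$ and $u\in\CC$, then
\begin{equation}\label{dE}
E(e^{uh}\varphi)=\sum_{\gamma\in(\Gamma\cap P)\backslash\Gamma}\gamma^*(e^{uh}\varphi)\qquad\text{satisfies}\qquad \dd E(e^{uh}\varphi)=u\,E(e^{uh}\,\dd h\wedge\varphi)\ .
\end{equation}
The sums are defined by meromorphic continuation.

The constant term along $P$ of a closed automorphic form $\Omega$ is a sum of closed forms $\Omega_{P,t}$ indexed by exponents $t=(t_i)$, in the unitary normalisation. These are generalised eigenvectors for left translation by $A$. For $\Lambda\subset M(\ZZ)$, the complex of forms invariant under $N\rtimes\Lambda$ computes $H^*(N(\ZZ)\rtimes\Lambda)$, and $A$ acts on it. It follows that
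\begin{equation}\label{detect}
\text{if $\Omega$ restricts to zero in $H^*(N(\ZZ)\rtimes\Lambda)$, then so does every $\Omega_{P,t}$.}
\end{equation}

The exponents of our Eisenstein series are read off as follows \cite[II.1.7]{MW2}. Write a cuspidal block as a single letter, and a trivial block as the word formed by its segment in increasing order. The cuspidal constant terms are indexed by the shuffles of these words. To find an exponent along $P$, cut a shuffle according to the blocks of $P$, without cutting a letter, and take the mean of each piece. The identity shuffle contributes $\varphi$ itself.

\subsection{Two averages}
Let $\nu_{a,b}$ be the pull-back to $X_{a+b}$ of the volume form of $N_{a,b}$. The Eisenstein series of $e^{uh}\nu_{a,b}$ and of $e^{uh}\dd h\wedge\nu_{a,b}$ for $\SL_{a+b}(\ZZ)$ reach the edge of their region of convergence at $u=0$. They have at most a simple pole there. The residue is an invariant form, equal to a non-zero constant times the average of the summand over $\mathrm{SO}(a+b)$.

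\begin{lem}\label{lem:avg}
The averages of $\dd h\wedge\nu_{2,n-2}$ on $X_n$ and of $\dd h\wedge\nu_{1,n-3}$ on $X_{n-2}$ are non-zero.
\end{lem}
\begin{proof}
At the base point, $\dd h\wedge\nu_{a,b}$ is a multiple of the volume form of the subspace of symmetric matrices
\[ \theta=\begin{pmatrix}\alpha I_a&B\\B^T&0\end{pmatrix}\ , \]
taken modulo scalars. Averaging is the orthogonal projection onto invariant forms. It is therefore enough to find an invariant form which is non-zero on this subspace. Regard the entries of $\theta$ as one-forms.

If $a=2$, then $BB^T$ is skew-symmetric with off-diagonal entry $\beta=\sum_iB_{1i}\wedge B_{2i}$. Since $n$ is even,
\[ \tr\theta^{2n-3}=(2n-3)\,\alpha\wedge\tr(BB^T)^{n-2}=\pm2(2n-3)\,\alpha\wedge\beta^{n-2}\neq0\ . \]
If $a=1$, then $(\theta^2)_{ij}=\theta_{1i}\wedge\theta_{1j}$. The Euler form $\mathrm{Pf}(\theta^2)$ is thus a non-zero multiple of $\theta_{11}\wedge\ldots\wedge\theta_{1,n-2}$.
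\end{proof}

\subsection{Construction of the classes}
Let $\iota$ be the involution $g\mapsto(g^T)^{-1}$.

\subsubsection{The class $\Omega_1$}
The form $\nu_{2,n-2}$ is invariant under $\Gamma\cap P$, since $n$ is even. Let $E_1$ be the coefficient of $u^0$ in $E(e^{uh}\nu_{2,n-2})$. By \eqref{dE} and Lemma \ref{lem:avg}, $\varrho_1=\dd E_1$ is a non-zero invariant form. It has odd degree, so $\iota^*\varrho_1=-\varrho_1$. Hence
\[ \Omega_1=E_1+\iota^*E_1 \]
is a closed form of degree $2n-4$.

\subsubsection{The classes $\Omega_f$}
Let $f$ be a normalised cuspidal eigenform of weight $n$, with representation $\pi_f$. Consider the datum $\delta_f=\{\pi_f,\mathbf1_{n-2}\}$. It has $\ell=n-2$. Its Kostant representation is the space of $\SL_{n-2}$-invariant $(n-2)$-forms on $N_{2,n-2}$, on which $\mathrm O(n-2)$ acts by the determinant. The Eichler--Shimura cocycle of $f$ with values in this space gives a closed $(n-1)$-form $\psi_f$ on $X_n$, invariant under $\GL_2(\ZZ)$.

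The $\SL_{n-2}(\RR)$-invariant forms on $X_{n-2}$ which transform by the determinant are the multiples of the Euler form $e$, which has degree $n-2$. By (F3),
\begin{equation}\label{deltaf}
H^q(I_{\delta_f})=0\quad\text{for }q<2n-3\ ,\qquad H^{2n-3}(I_{\delta_f})=\CC\,[E(\psi_f\wedge e)]\neq0\ .
\end{equation}

Let $P$ have blocks $(2,1,n-3)$ and put $\varphi_f=\psi_f\wedge\nu_{1,n-3}$. This form is invariant under $\Gamma\cap P$ and has degree $2n-4$. Its inducing blocks are $\pi_f$, the singleton $\{\frac{n-3}2\}$, and the segment $[-\frac{n-3}2,\frac{n-5}2]$. We vary the parameters $t_i$ near this point, and let $u$ be the variation of $t_2-t_3$.

\begin{lem}\label{lem:pole}
After multiplication by $u$, the Eisenstein series induced from these three blocks are holomorphic near this point.
\end{lem}
\begin{proof}
It suffices to check the cuspidal constant terms \cite[I.4.10]{MW2}. Each is a product of normalised rank one intertwining operators and of ratios of completed $L$-functions \cite{MW1}.

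The operators which move the singleton past the segment have positive parameter, and so are holomorphic. The other operators move $\pi_f$ past a character $|\cdot|^y$ with $|y|<\frac{n-1}2$. For such $y$, the representation of $\GL_3(\RR)$ induced from $\pi_{f,\infty}\otimes|\cdot|^y$ is irreducible by Speh's criterion \cite{Moeglin}. These operators are therefore holomorphic and invertible.

A letter moves past an initial part $[-\frac{n-3}2,y]$ of the segment. The scalar factors telescope to a product of some of
\[ \frac{\Lambda(-y,\pi_f)}{\Lambda(\frac{n-1}2,\pi_f)}\ ,\qquad \frac{\Lambda(-\frac{n-3}2,\pi_f)}{\Lambda(-\frac{n-5}2,\pi_f)}\ ,\qquad \frac{\xi(\frac{n-3}2-y+u)}{\xi(n-2+u)}\ . \]
Here $\xi$ is the completed zeta function, $\Lambda$ is entire with centre $\frac12$, and we have suppressed the variation of the argument in $\Lambda$. The denominators are evaluated outside the closed critical strip, and do not vanish. The only singularity is the simple pole of $\xi(1+u)$.
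\end{proof}

Let $h$ be pulled back from $X_{n-2}$, and let $E_f$ be the coefficient of $u^0$ in $E(e^{uh}\varphi_f)$. By \eqref{dE}, $\varrho_f=\dd E_f$ is the residue of $E(e^{uh}\dd h\wedge\varphi_f)$. By Lemma \ref{lem:pole} we may compute it by first summing over $\GL_{n-2}(\ZZ)$. Lemma \ref{lem:avg} then shows that $\varrho_f$ is a non-zero multiple of $E(\psi_f\wedge e)$.

The involution $\iota$ preserves $I_{\delta_f}\subset\cA^0$, because $\pi_f$ is self-dual. By \eqref{deltaf} there are a sign $\epsilon$ and a cochain $\beta_f$ with values in $I_{\delta_f}$ such that
\[ \Omega_f=E_f+\epsilon\,\iota^*E_f+\beta_f \]
is closed.

\subsubsection{The classes $\Omega_\eta$}
Let $n\geq12$ and $m=n-4$. The $\SL_m$-invariant $2m$-forms on $N_{4,m}$ make up the Kostant representation $V_m^*$. Its exponent is $0$, and $\GL_m(\ZZ)$ acts trivially on it.

Apply (F1)--(F3) to $\GL_4$ with coefficients in $V_m^*$. Each of the $c_n$ cuspidal representations gives a class in $H^4(\GL_4(\ZZ);V_m^*)$. So does each datum $\{\pi_f,\pi_g\}$, where $f$ and $g$ have weights $n$ and $n-2$. Each of these data is the only one with its cuspidal support, so these $s_ns_{n-2}+c_n$ classes are linearly independent.

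Let $\eta$ be one of the corresponding cocycles, and $\varphi_\eta$ the associated form on $X_n$. Eisenstein series induced from discrete representations are holomorphic on the unitary axis. Hence $\Omega_\eta=E(\varphi_\eta)$ is a closed form of degree $2m+4=2n-4$.

\subsection{Proof of Theorem \ref{thm:GL} (i)}
Suppose that a linear combination of the $r_n$ forms $\Omega_1,\Omega_f,\Omega_\eta$ restricts to zero in $H^*(Q)$. We apply \eqref{detect} three times.

First take $P$ with blocks $(2,n-2)$, $\Lambda=1$, and $t_1=\frac{n-2}2$. A shuffle with this exponent begins with the two largest elements of $\rho$. This happens for the identity term of $E_1$ only. Indeed, in $\iota^*E_1$ the element $\frac{n-1}2$ is the last letter of a word of length $n-2>2$, and in the other forms it belongs to a cuspidal letter of mean zero. Since $\nu_{2,n-2}$ is non-zero in $H^*(N_{2,n-2}(\ZZ))$, the coefficient of $\Omega_1$ vanishes. This argument also proves the first assertion of (i) for all even $n\geq6$.

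Next take blocks $(2,1,n-3)$, $\Lambda=\GL_2(\ZZ)$, and $t=(0,\frac{n-3}2,-\frac12)$. In $\iota^*E_f$ and $\beta_f$ the element $\frac{n-3}2$ is the last letter of a word of length at least $n-3$. In $\Omega_\eta$ it belongs to a cuspidal letter. Only the identity terms $\varphi_f$ of the $E_f$ have this exponent. They are linearly independent in $H^*(N_{2,1,n-3}(\ZZ)\rtimes\GL_2(\ZZ))$ by the Eichler--Shimura theorem. So the coefficients of the $\Omega_f$ vanish.

Finally take blocks $(4,n-4)$, $\Lambda=\GL_4(\ZZ)$, and $t=0$. If a letter of the segment of $\Omega_\eta$ enters the first block, the mean of that block is negative. Hence $(\Omega_\eta)_{P,0}=\varphi_\eta$. These classes are linearly independent in $H^*(Q)$, and the remaining coefficients vanish. \qed

\section{The upper bound}\label{sect:upper}

\subsection{A lower bound on degrees}
Let $\delta$ be a datum with $\sigma_i=\pi_i[d_i]$, where $\pi_i$ is cuspidal on $\GL_{a_i}$. Put $D=\sum_i\lfloor a_i/2\rfloor d_i$. Let $m_1\geq m_2\geq\cdots$ be the numbers $d_i$ for which $a_i$ is odd. Their sum is $n-2D$.

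\begin{lem}\label{lem:degree}
If $H^q(I_\delta)\neq0$, then
\begin{equation}\label{bound}
q\ \geq\ D(n-2D)+\binom{D+1}2+\sum_{i<j}m_im_j\ .
\end{equation}
\end{lem}
\begin{proof}
By \cite{Speh,VZ}, $\sigma_{i,\infty}$ is the cohomological representation attached to the group $\GL_{d_i}(\CC)^{\lfloor a_i/2\rfloor}\times\GL_{d_i}(\RR)^{e_i}$, where $e_i\in\{0,1\}$ is the parity of $a_i$. Its cohomology vanishes below degree
\begin{equation}\label{lowest}
\frac12\left(\binom{n_i+1}2-\lfloor a_i/2\rfloor d_i^2-e_i\binom{d_i+1}2\right)\ ,
\end{equation}
and has dimension at most one in that degree.

The set $S_i$ is symmetric about $t_i$. For $i<j$ we have $t_i\geq t_j$, so at least half of the pairs $(x,y)\in S_i\times S_j$ satisfy $x>y$. If $a_i$ and $a_j$ are odd, the middle segments of $S_i$ and $S_j$ are disjoint, and all $d_id_j$ pairs taken from them satisfy $x>y$. The remaining pairs again form a symmetric set. Therefore
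\[ \ell(\delta)\geq\frac12\sum_{i<j}n_in_j+\frac12\sum_{i<j}m_im_j\ . \]
Adding the degrees \eqref{lowest} and using $\sum\lfloor a_i/2\rfloor d_i^2\leq D^2$, we obtain from (F3)
\[ q\geq\frac12\left(\binom{n+1}2-\binom{n-2D+1}2-D^2\right)+\sum_{i<j}m_im_j\ . \]
This is \eqref{bound}.
\end{proof}

\subsection{The list of data}
\begin{prop}\label{prop:list}
Let $\delta\neq\{\mathbf1_n\}$ and suppose that $H^q(I_\delta)\neq0$ for some $q\leq2n-4$. Then $q=2n-4$, this group has dimension one, and $\delta$ is one of the following:
\begin{enumerate}
\item[(a)] one of the two data with blocks $\mathbf1_2,\mathbf1_{n-2}$;
\item[(b)] one of the two data with blocks $\pi_f,\mathbf1_1,\mathbf1_{n-3}$, for an eigenform $f$ of weight $n$;
\item[(c)] $\{\pi_f,\pi_g,\mathbf1_{n-4}\}$ with $f,g$ of weights $n,n-2$, or $\{\pi,\mathbf1_{n-4}\}$ with $\pi$ counted by $c_n$. In these cases all $t_i$ are zero.
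\end{enumerate}
\end{prop}
\begin{proof}
If $D=0$, then \eqref{bound} leaves only the block sizes $(1,n-1)$ and $(2,n-2)$. In the first case $\mathrm O(1)$ acts on the Kostant representation by $(-1)^{n-1}=-1$, and there is no cohomology. The second case is (a), with $\ell=2n-4$.

Now let $D\geq1$. For a cuspidal representation of level one on $\GL_a$, with $a\geq2$ and algebraic infinitesimal character, the largest and smallest entries of that character differ by at least $11$ \cite[Theorem F]{CL}. Hence $n\geq12$. The function $D(n-2D)+\binom{D+1}2$ is concave. Its values $3n-12$ at $D=3$ and $n(n+2)/8$ at $D=n/2$ both exceed $2n-4$. So $D\leq2$, and \eqref{bound} leaves the possibilities
\[ D=1,\ (m_i)=(n-2)\ ;\qquad D=1,\ (m_i)=(n-3,1)\ ;\qquad D=2,\ (m_i)=(n-4)\ . \]
Since $m_1>D$, the number $m_1$ belongs to a trivial block. Its segment omits at most four elements of $\rho$. Every $\pi_i$ with $a_i\geq2$ therefore has its extreme entries on opposite sides of this segment. If $a_i=2$, their difference is odd, because cusp forms for $\SL_2(\ZZ)$ have even weight.

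The first possibility is $\delta_f$, which is excluded by \eqref{deltaf}.

In the second, the omitted elements are $\frac{n-1}2,\frac{n-3}2,-\frac{n-1}2$, up to a common sign. They do not form a symmetric set, so no $\GL_3$ block occurs. By parity, the $\GL_2$ block has entries $\pm\frac{n-1}2$. This is (b), with $\ell=2n-5$.

In the third, the omitted elements must be $\pm\frac{n-1}2,\pm\frac{n-3}2$. By parity, a block $\pi[2]$ cannot occur, and two $\GL_2$ blocks must have weights $n$ and $n-2$. This is (c), with $\ell=2n-6$ or $2n-8$.

In each of (a), (b), (c), adding the degrees \eqref{lowest} to $\ell$ gives exactly $2n-4$.
\end{proof}

\subsection{Completion of the proof}
We prove Theorem \ref{thm:GL} (ii). The datum $\{\mathbf1_n\}$ gives the constant functions in $\cA^0$. Their cohomology is the algebra of $\GL_n(\RR)$-invariant forms, whose image in $H^q(\Gamma)$ is $\mathcal B^q$ \cite{Borel}. By Proposition \ref{prop:list}, nothing else contributes for $q<2n-4$.

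For $q=2n-4$, consider the exact sequence
\[ H^{q}(\cA^0)\longrightarrow H^q(\Gamma)\longrightarrow H^q(\cA/\cA^0)\overset{\partial}{\longrightarrow}H^{q+1}(\cA^0)\longrightarrow H^{q+1}(\Gamma)\ . \]
Modulo invariant forms, the first term has dimension at most $s_ns_{n-2}+c_n$, by case (c). The third term has dimension at most $2+2s_n$, by cases (a) and (b).

The forms $\varrho_1=\dd E_1$ and $\varrho_f=\dd E_f$ define non-zero classes in distinct summands of $H^{q+1}(\cA^0)$, and they vanish in $H^{q+1}(\Gamma)$. Hence $\partial$ has rank at least $1+s_n$. We conclude that
\[ \dim H^{2n-4}(\Gamma)/\mathcal B^{2n-4}\ \leq\ (s_ns_{n-2}+c_n)+(2+2s_n)-(1+s_n)=r_n\ . \]
This proves Theorem \ref{thm:GL}, and with it Theorem \ref{thm:main}. \qed

\end{document}
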